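\documentclass[12pt,a4paper]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amsfonts,amsthm,amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{mtheorem}[theorem]{Main Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{define}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\inv}{^{-1}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bw}{\mathbf{w}}
\DeclareMathOperator{\Cr}{Cr}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\SL}{SL}
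\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}

\title{Hilbert's Tenth Problem for Cremona groups\\ and the undecidability of birational actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $k$ be any field and let $n\geq 2$.
We prove that no algorithm decides whether a finite system of equations has a solution
in the Cremona group $\Cr_n(k)$.
In characteristic zero, coefficients are not needed:
no algorithm decides whether a finitely presented group has a non-trivial birational action on $\PP^n_k$.
In particular, this holds for the complex projective plane.
We also classify the Cremona groups over algebraically closed fields of characteristic zero
up to elementary equivalence.
\end{abstract}

\section{Introduction}

By the theorem of Davis, Putnam, Robinson and Matiyasevich (see \cite{matiy}),
there is no algorithm to test whether a polynomial with integer coefficients has an integer zero.
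This is the negative answer to Hilbert's Tenth Problem (HTP).

The problem has two natural analogues for a group $G$.
In the first, we are given finitely many equations in $G$, with coefficients from a fixed finite set,
and we ask whether they have a solution. We call this \emph{HTP for $G$}.
In the second, the equations have no coefficients and we ask for a non-trivial solution.
Equivalently, we are given a finitely presented group and we ask whether it has a non-trivial homomorphism to $G$.

Here we settle both problems for the \emph{Cremona group} $\Cr_n(\C)$,
the group of birational transformations of $\PP^n_\C$.
For $n=1$ they are decidable by elimination theory.
We show that both are undecidable for every $n\geq2$.
For the first problem the result holds over every field
(Main Theorem~\ref{main1} and Example~\ref{ex-charp}),
and for the second over every field of characteristic zero (Main Theorem~\ref{main2}).

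Such problems have been studied for many groups.
Both are decidable for free groups by Makanin (see \cite{makanin})
and for hyperbolic groups by Dahmani and Guirardel (see \cite{dg}).
For the classical matrix groups of higher rank, Myasnikov and Sohrabi showed that HTP for the group
is equivalent to HTP for the underlying ring (see \cite{ms}).
Bridson and Wilton proved that one cannot decide whether a finitely presented group
has a non-trivial finite quotient (see \cite{bw}).
It follows that the existence of a non-trivial linear representation is undecidable,
but in any fixed dimension it is decidable.
Our theorem shows that birational actions behave differently, already in dimension two.

For Cremona groups, Cornulier proved that all finitely generated subgroups
have a solvable word problem (see \cite{cornulier-sofic}).
The question of which groups act birationally in a given dimension
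has been studied by D\'eserti, Cantat and Xie, mainly for lattices (see \cite{deserti,cantat,cx}).
We use their rigidity theorems to remove the coefficients.
To our knowledge, neither decision problem had been settled for the plane Cremona group.

The usual approach to HTP for a group is to interpret a ring in it, an idea of Malcev (see \cite{malcev}).
In $\Cr_n(k)$ one finds the rational function field in $n-1$ variables.
HTP is undecidable for $\C(x_1,x_2)$ by Kim and Roush (see \cite{kr}),
and for many other function fields (see \cite{eisentraeger,mb,demeyer,fehm}).
We draw the consequences in Section~\ref{sec-examples}.
For $\Cr_2(\C)$, however, this leads to $\C(x)$,
for which even the decidability of the first-order theory is open (see \cite{df}).
We do not resolve that question.
Instead we use transformations which move the variable $x$,
and we find the integers as exponents of their eigenfunctions.

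Finally, Cantat showed that the abstract group $\Cr_n(\C)$ determines $n$ (see \cite{cantat-morphisms}).
In Section~\ref{sec-elem} we determine exactly what the first-order theory of $\Cr_n(k)$
knows about $n$ and $k$, for $k$ algebraically closed of characteristic zero.

\section{Preliminaries}

We first fix the notation for equations and birational maps, and compute some centralizers.
We write $[g,h]=ghg\inv h\inv$ and $\N=\{0,1,2,\dots\}$.

\subsection{Equations}

\begin{define}
Let $G$ be a group and $A\subseteq G$ a finite set.
An \emph{equation} with coefficients in $A$ is a condition $W=1$,
where $W$ is a word in the elements of $A$, some unknowns, and their inverses.
We say that HTP for $G$ is \emph{undecidable} if, for some $A$,
no algorithm decides whether a finite system of such equations has a solution in $G$.
\end{define}

\begin{define}
A \emph{basic system} in the variables $\xi_1,\dots,\xi_r$ is a finite set of equations of the forms
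$$
	\xi_i=1,\qquad \xi_i+\xi_j=\xi_l,\qquad \xi_i\xi_j=\xi_l .
$$
\end{define}

A polynomial equation over $\Z$ becomes a basic system
if we move the negative terms to the other side and name all partial sums and products.
Thus the theorem of Davis, Putnam, Robinson and Matiyasevich can be stated as follows.

\begin{theorem}[see \cite{matiy}]\label{dprm}
Let $R$ be $\N$ or $\Z$, and let $S\subseteq R$ be recursively enumerable.
There is a basic system such that $S$ is the set of values of $\xi_1$ in its solutions over $R$.
\end{theorem}

\subsection{Birational maps}

We write an element $g\in\Cr_n(k)$ as a tuple $(g_1,\dots,g_n)$ of rational functions
in the affine coordinates $x_1,\dots,x_n$. The product is composition of maps.
From now on $n\geq 2$.

Let $t_i(c)$ be the map which multiplies $x_i$ by $c\in k^*$, and $e_i(c)$ the map which adds $c\in k$ to $x_i$.
Coordinates which are not mentioned are always left unchanged.
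The maps $t_i(c)$ generate the diagonal torus $T\cong(k^*)^n$.
The map $w=(x_2,-x_1,x_3,\dots,x_n)$ satisfies $w\,t_2(c)\,w\inv=t_1(c)$.

For $f\in k(x_1)$ we define three maps which only change $x_2$:
$$
	u(f): x_2\mapsto x_2+f,\qquad
	v(f): x_2\mapsto \frac{x_2}{fx_2+1},\qquad
	d(f): x_2\mapsto fx_2 \quad(f\neq0).
$$
They come from the elementary and diagonal matrices in $\GL_2(k(x_1))$.
Hence $u$ and $v$ are additive in $f$, and matrix multiplication gives
\begin{gather}
	d(f)\,u(p)\,d(f)\inv=u(fp),\qquad d(f)\inv v(p)\,d(f)=v(fp),\label{conj}\\
	d(f^2)=u(f)\,v(-1/f)\,u(f-1)\,v(1)\,u(-1).\label{whitehead}
\end{gather}

\subsection{Eigenfunctions and centralizers}

\begin{lemma}\label{onevar}
Let $K$ be a field and $F\in K(y)^*$.
\begin{enumerate}[(a)]
\item If $a\in K^*$ is not a root of unity and $F(ay)=\lambda F(y)$ with $\lambda\in K$,
then $F=cy^m$ and $\lambda=a^m$ for some $c\in K^*$ and $m\in\Z$.
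\item If $K$ has characteristic zero and $F(y+q)=F(y)$ with $q\in K^*$, then $F\in K$.
\item Let $\sigma$ be an invertible affine map over $K$, and $O\subseteq\bar K$ an infinite orbit of $\langle\sigma\rangle$.
If $F$ has exactly one pole in $O$, then $F$ is not of the form $p\circ\sigma-p$ with $p\in K(y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a), the zeros and poles of $F$ in $\bar K^*$ form a finite set which is stable under multiplication by $a$.
This set must be empty. The same argument with translations of $\bar K$ proves (b).

For (c), write $O=\{\sigma^m(o)\mid m\in\Z\}$ and let $I$ be the finite set of $m$ such that $p$ has a pole at $\sigma^m(o)$.
If $I$ is empty, then $p\circ\sigma-p$ has no pole in $O$.
Otherwise it has poles at the two points with $m=\min I-1$ and $m=\max I$.
\end{proof}

\begin{prop}\label{central}
Let $k$ have characteristic zero, let $a\in k^*$ not be a root of unity, and let $g\in\Cr_n(k)$.
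Write $L$ for the group generated by $t_1(a),\dots,t_n(a)$.
\begin{enumerate}[(a)]
\item If $g\,t_i(a)\,g\inv\in T$ for all $i$, then $g\,t_i(a)\,g\inv\in L$ for all $i$.
\item If $g$ commutes with all $t_i(a)$, then $g\in T$.
\item If $g$ commutes with $e_j(q)$, where $q\neq0$, then none of the functions $g_i-x_i$ depends on $x_j$.
\end{enumerate}
\end{prop}

\begin{proof}
Suppose that $g\,t_i(a)\,g\inv=\prod_j t_j(\lambda_{ji})$.
This means that $g_j\circ t_i(a)=\lambda_{ji}g_j$.
Apply Lemma~\ref{onevar}(a) to the variable $x_i$, over the field generated by the other variables.
We find that $\lambda_{ji}=a^{m_{ji}}$ with $m_{ji}\in\Z$, which proves (a).
We also find that $g_j/x_i^{m_{ji}}$ does not depend on $x_i$.
Therefore $g_j=c_j\prod_i x_i^{m_{ji}}$ with $c_j\in k^*$.
In the situation of (b), the matrix $(m_{ji})$ is the identity, so $g\in T$.

In (c), each $g_i-x_i$ is invariant under $e_j(q)$, and Lemma~\ref{onevar}(b) applies.
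\end{proof}

\section{Birational actions of arithmetic groups}\label{sec-rigid}

In this section we find a finitely presented group which has only two non-trivial birational actions on $\PP^n_\C$,
up to conjugacy. This is not needed for Main Theorem~\ref{main1}.
All varieties are irreducible.

\subsection{Known results}

The first theorem is due to Prokhorov and Shramov (see \cite{ps}).
Their proof assumes the boundedness of Fano varieties, which was established by Birkar (see \cite{birkar}).

\begin{theorem}\label{jordan}
There is a constant $J=J(n)$ with the following property.
If $X$ is a rationally connected complex projective variety of dimension at most $n$,
then every finite subgroup of $\Bir(X)$ has a normal abelian subgroup of index at most $J$.
\end{theorem}

\begin{theorem}[Cantat--Xie, see {\cite[Theorem~A]{cx}}]\label{cantatxie}
Let $\Gamma$ have finite index in $\SL_{n+1}(\Z)$,
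and let $\Gamma$ act faithfully by automorphisms on a complex quasi-projective variety $Y$.
Then $\dim Y\geq n$.
If $\dim Y=n$, there is an isomorphism $Y\cong\PP^n$ under which $\Gamma$ acts by projective linear maps.
\end{theorem}

\begin{cor}\label{linearize}
Let $\Gamma$ be as above and let $\Gamma$ embed in $\Bir(X)$, where $X$ is a complex variety with $\dim X\leq n$.
Then $\dim X=n$, and some birational map $X\dashrightarrow\PP^n$ conjugates $\Gamma$ into $\PGL_{n+1}(\C)$.
\end{cor}

\begin{proof}
The group $\Gamma$ has Kazhdan's property (T), hence also property FW.
By a theorem of Cornulier and of Lonjou and Urech (see \cite{cornulier-fw,lu}),
a birational action of a group with property FW is conjugate to an action by automorphisms on some variety $Y$.
Replace $Y$ by its smooth locus.
A normal variety has only finitely many maximal quasi-projective open subsets (see \cite{benoist}).
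Their intersection is dense, quasi-projective and stable under $\Gamma$, so we can apply Theorem~\ref{cantatxie} to it.
\end{proof}

For the plane, Corollary~\ref{linearize} goes back to D\'eserti (see \cite{deserti}, and also \cite{cantat}).
We further need three classical facts on arithmetic groups.

\begin{theorem}\label{arith}
Let $m\geq3$ and $N\geq1$.
\begin{enumerate}[(a)]
\item The group $\SL_m(\Z[1/N])$ is finitely presented (see \cite{bs}).
\item Each of its normal subgroups is finite or has finite index (see \cite[Chapter~VIII]{margulis}).
\item A finite-dimensional complex representation of a finite index subgroup of $\SL_m(\Z)$
agrees with an algebraic representation of $\SL_m$ on a subgroup of finite index (see \cite[\S16]{bms}).
\end{enumerate}
\end{theorem}

\subsection{The group $\Lambda$}\label{sec-lambda}

Put
$$
	a=2^{n+1},\qquad N=2(a-1)\,J(n)!,\qquad \Lambda=\SL_{n+1}(\Z[1/N]).
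$$
Let $\pi:\Lambda\to\Cr_n(\Q)$ be the usual action on $\PP^n$,
and let $\theta$ be the automorphism of $\Lambda$ given by the inverse transpose.
Both $\pi$ and $\pi\theta$ have the centre of $\Lambda$ as their kernel.

\begin{prop}\label{rigid}
Let $X$ be a rationally connected complex projective variety with $\dim X\leq n$,
and let $\rho:\Lambda\to\Bir(X)$ be a non-trivial homomorphism.
Then $\dim X=n$, and some birational map $X\dashrightarrow\PP^n$ conjugates $\rho$ to $\pi$ or to $\pi\theta$.
\end{prop}

\begin{proof}
Suppose first that $\rho(\Lambda)$ is finite.
By Theorem~\ref{jordan} it has a normal abelian subgroup $A$ whose index divides $N$.
The group $\Lambda$ is generated by elementary matrices, and each of these is an $N$-th power in $\Lambda$.
Hence $\rho(\Lambda)=A$. Since $\Lambda$ is perfect, $\rho$ is trivial, a contradiction.

So $\rho$ has a finite kernel by Theorem~\ref{arith}(b).
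It is therefore injective on a torsion-free subgroup $\Gamma$ of finite index in $\SL_{n+1}(\Z)$.
By Corollary~\ref{linearize}, we may assume that $X=\PP^n$ and $\rho(\Gamma)\subseteq\PGL_{n+1}(\C)$.

Embed $\PGL_{n+1}$ as a closed subgroup of a general linear group and apply Theorem~\ref{arith}(c).
On a finite index subgroup $\Gamma_1\subseteq\Gamma$, the map $\rho$ agrees with an algebraic homomorphism $\phi$.
Since $\Gamma_1$ is Zariski dense in $\SL_{n+1}$, the image of $\phi$ lies in $\PGL_{n+1}$.
As $\phi$ is non-trivial, it induces an automorphism of $\PGL_{n+1}$.
After a linear change of coordinates, its restriction to $\Lambda$ is therefore $\pi$ or $\pi\theta$.

Now let $\lambda\in\Lambda$ be arbitrary and put $g=\phi(\lambda)\inv\rho(\lambda)$.
The group $\Gamma_2=\Gamma_1\cap\lambda\inv\Gamma_1\lambda$ has finite index in $\SL_{n+1}(\Z)$.
For $\gamma\in\Gamma_2$ we have
$$
	\rho(\lambda)\phi(\gamma)\rho(\lambda)\inv=\rho(\lambda\gamma\lambda\inv)=\phi(\lambda)\phi(\gamma)\phi(\lambda)\inv ,
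$$
so $g$ commutes with $\phi(\Gamma_2)$.
For some integer $q\geq1$, the group $\phi(\Gamma_2)$ contains all $e_j(q)$
and all maps $x_j\mapsto x_j+qx_i$ with $i\neq j$.
Since $g$ commutes with the former, it is a translation by Proposition~\ref{central}(c).
Since it commutes with the latter, it is the identity. Thus $\rho=\phi$ on $\Lambda$.
\end{proof}

\begin{remark}
For $X=\PP^m$, the proposition holds over every algebraically closed field $k$ of characteristic zero.
Indeed, $\rho$ is defined over a countable algebraically closed subfield $k_0$, which we can embed in $\C$.
The birational maps of a given degree which conjugate $\rho$ to $\pi$ (or to $\pi\theta$)
are described by a constructible set over $k_0$.
If this set has a point over $\C$, then it has a point over $k_0$.
\end{remark}

\section{First version of the Main Theorem}\label{sec-main1}

We begin with equations which have coefficients.

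\begin{mtheorem}\label{main1}
Let $k$ be a field of characteristic zero and let $n\geq2$.
Let $G$ be any subgroup of $\Cr_n(k)$ which contains
\begin{enumerate}[(i)]
\item the invertible affine maps with coefficients in $\Q$;
\item the maps $u(f)$ with $f\in\Q[x_1]$.
\end{enumerate}
Then HTP for $G$ is undecidable, with coefficients in a finite set of affine maps over $\Q$.
\end{mtheorem}

In this section we abbreviate $t_j=t_j(2)$ and $e_j=e_j(1)$.
The coefficients will be these maps, the map $w$, and the map $\sigma:x_1\mapsto 2x_1-1$.

\subsection{Two subgroups}

\begin{lemma}\label{subgroups}
Let $g\in\Cr_n(k)$.
\begin{enumerate}[(a)]
\item We have $g=t_2(\lambda)$ for some $\lambda\in k^*$ if and only if $g$ commutes with all $t_j$ and with all $e_j$ for $j\neq2$.
\item We have $g=u(f)$ for some $f\in k(x_1)$ if and only if $g$ commutes with $e_2,\dots,e_n$ and $t_2gt_2\inv=g^2$.
\end{enumerate}
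\end{lemma}

\begin{proof}
The conditions are clearly necessary.
Part (a) follows from Proposition~\ref{central}(b),
since an element of $T$ commutes with $e_j$ exactly when it fixes $x_j$.

In (b), Proposition~\ref{central}(c) gives $g=(\varphi,x_2+f_2,\dots,x_n+f_n)$ with $\varphi,f_j\in k(x_1)$. Then
$$
	t_2gt_2\inv=(\varphi,\ x_2+2f_2,\ x_3+f_3,\ \dots,\ x_n+f_n).
$$
Comparing with $g^2$, we get $\varphi\circ\varphi=\varphi$.
As $\varphi$ is not constant, $\varphi=x_1$.
The remaining coordinates now give $2f_j=f_j$ for $j\geq3$, so $g=u(f_2)$.
\end{proof}

\subsection{The model of $\N$}

\begin{lemma}\label{model}
Let $g=u(f)$, $h=u(p)$ and $z=t_2(\lambda)$, with $f,p\in k(x_1)$ and $\lambda\in k^*$. Suppose that
\begin{equation}\label{model-eq}
	[t_1z,g]=1\qquad\text{and}\qquad[\sigma\inv,h]=ge_2\inv .
\end{equation}
Then $f=x_1^\xi$ and $\lambda=2^\xi$ for some $\xi\in\N$.
Conversely, if $f=x_1^\xi$ and $\lambda=2^\xi$ with $\xi\in\N$, then \eqref{model-eq} holds for some $p\in\Q[x_1]$.
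\end{lemma}

\begin{proof}
Write $x$ for $x_1$. For $\alpha,\beta\in k^*$, a direct computation shows that
\begin{equation}\label{commute}
	t_1(\alpha)t_2(\beta)\text{ commutes with }u(f)\iff f(\alpha x)=\beta f(x).
\end{equation}
Moreover $\sigma\inv u(p)\sigma=u(p\circ\sigma)$. Hence \eqref{model-eq} is equivalent to
$$
	f(2x)=\lambda f(x)\qquad\text{and}\qquad p(2x-1)-p(x)=f(x)-1 .
$$
By Lemma~\ref{onevar}(a), the first equation says that $f=0$,
or that $f=cx^\xi$ and $\lambda=2^\xi$ with $\xi\in\Z$.
In both cases $f$ is regular at $1$.

Expand the second equation as a Laurent series in $s=x-1$.
The left hand side is $p(1+2s)-p(1+s)$, whose constant term is zero.
So $f(1)=1$, and therefore $f=x^\xi$.
If $\xi<0$, then $f-1$ has exactly one pole in the infinite orbit of $0$ under $\sigma$,
which contradicts Lemma~\ref{onevar}(c).

Conversely, for $\xi\in\N$ write $x^\xi-1=\sum_{m\geq1}c_ms^m$
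and take $p=\sum_{m\geq1}c_ms^m/(2^m-1)$.
\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{main1}]
Choose a recursively enumerable set $S\subseteq\N$ which is not recursive,
and a basic system for it as in Theorem~\ref{dprm}.
For every variable $\xi_i$, take three unknowns $g_i,h_i,z_i$.
Impose the equations of Lemma~\ref{subgroups}(b) on $g_i$ and $h_i$,
those of Lemma~\ref{subgroups}(a) on $z_i$, and \eqref{model-eq} on the triple.
By Lemma~\ref{model} and conditions (i) and (ii),
the pairs $(g_i,z_i)$ which occur in solutions over $G$ are exactly the pairs
$(u(x_1^{\xi_i}),t_2^{\xi_i})$ with $\xi_i\in\N$.

Now translate the basic system:
\begin{align*}
	\xi_i=1 &\iff z_i=t_2,\\
	\xi_i+\xi_j=\xi_l &\iff z_iz_j=z_l,\\
	\xi_i\xi_j=\xi_l &\iff [wz_jw\inv z_l,\,g_i]=1 .
\end{align*}
The last line is \eqref{commute} with $\alpha=2^{\xi_j}$, $\beta=2^{\xi_l}$ and $f=x_1^{\xi_i}$.
Given $c\in\N$, add the equation $z_1=t_2^c$.
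The resulting system has a solution in $G$ if and only if $c\in S$.
\end{proof}

\section{Second version of the Main Theorem}\label{sec-main2}

We now replace the coefficients by the generators of the group $\Lambda$ from Section~\ref{sec-lambda}.

\begin{mtheorem}\label{main2}
Let $n\geq2$ and let $S\subseteq\Z$ be recursively enumerable.
There exist a finitely presented group $H$ and elements $z,t\in H$ with the following properties.
For $c\in\Z$, let $H_c$ be the quotient of $H$ by the relation $z=t^c$.
\begin{enumerate}[(i)]
\item If $c\in S$, then there is a homomorphism $H_c\to\Cr_n(\Q)$ with infinite image.
\item If $c\notin S$, then every homomorphism $H_c\to\Bir(X)$ is trivial,
for every rationally connected complex projective variety $X$ with $\dim X\leq n$.
\end{enumerate}
In particular, if $k$ is any field of characteristic zero, then no algorithm decides whether
a finitely presented group has a non-trivial homomorphism to $\Cr_n(k)$.
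\end{mtheorem}

There are two new requirements.
The equations must have the same meaning for the two actions $\pi$ and $\pi\theta$,
so we encode the integers by monomial maps instead of triangular ones.
Also, all unknowns must become trivial when $\Lambda$ acts trivially.
As in the constructions of Adian and Rabin (see \cite{rabin}), we add relations which force such a collapse.
These relations must remain solvable in $\Cr_n(\Q)$.
Formula \eqref{whitehead} will achieve this, provided that all exponents are even.

\subsection{A system with even solutions}

Take a basic system for $S$ over $\Z$, in the variables $\xi_1,\dots,\xi_r$.
Substitute $\xi_i=\eta_i/2$. The equations take the forms
\begin{equation}\label{even}
	\eta_i=2,\qquad \eta_i+\eta_j=\eta_l,\qquad \eta_i\eta_j=2\eta_l .
\end{equation}
For each $i\leq r$, add a variable $\eta_{r+i}$ and the equation $\eta_i\eta_i=2\eta_{r+i}$.
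Call the resulting system $\Sigma$.

In an integer solution of $\Sigma$, the added equations show first that $\eta_1,\dots,\eta_r$ are even,
and then that $\eta_{r+1},\dots,\eta_{2r}$ are even.
Hence $\Sigma$ has an integer solution with $\eta_1=2c$ if and only if $c\in S$.

\subsection{The presentation}\label{sec-pres}

Recall that $a=2^{n+1}$, and put $b=(a-1)^{n+1}$. Then $a-1$ and $b-1$ are coprime.
Index the rows and columns of matrices by $0,\dots,n$, where $x_0=1$ is our affine chart.
We use the following elements of $\Lambda$, for $1\leq j\leq n$:
\begin{itemize}
\item $\bt_j$ is $1/2$ times the diagonal matrix with $a$ in position $j$ and $1$ elsewhere;
\item $\bs$ is $1/(a-1)$ times the diagonal matrix with $b$ in position $2$ and $1$ elsewhere;
\item $\be_j$ is the elementary matrix with entry $1$ in position $(j,0)$;
\item $\bw$ is the matrix of $w$.
\end{itemize}
All of them have determinant $1$.
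Their images under $\pi$ are $t_j(a)$, $t_2(b)$, $e_j(1)$ and $w$.

Start from a finite presentation of $\Lambda$.
For $1\leq i\leq 2r$, add generators $g_i$, $u_{i1}$, $u_{i2}$, $u_{i3}$, $v_{i1}$, $v_{i2}$,
and write $z_i$ for the word $[g_i,\bt_1]$.
The group $H$ is obtained by imposing these relations:
\begin{enumerate}[(R1)]
\item The element $g_i$ commutes with $\bt_j$ for $j\geq2$.
The element $z_i$ commutes with all $\bt_j$, and with $\be_j$ for $j\neq2$.
\item For each equation of $\Sigma$, according to its form in \eqref{even},
$$
	z_i=\bt_2^2,\qquad z_iz_j=z_l,\qquad [g_i,\bw z_j\bw\inv]=z_l^2 .
$$
\item We have $g_i=u_{i1}v_{i1}u_{i2}v_{i2}u_{i3}$.
\item For each generator $u=u_{im}$ and each generator $v=v_{im}$,
$$
	\bt_2u\bt_2\inv=u^a,\qquad \bs u\bs\inv=u^b,\qquad
	\bt_2\inv v\bt_2=v^a,\qquad \bs\inv v\bs=v^b .
$$
\end{enumerate}
Finally, put $z=z_1$ and $t=\bt_2^2$.

\subsection{The homomorphisms}

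\begin{proof}[Proof of Main Theorem~\ref{main2}]
Suppose that $c\in S$, and let $(\eta_i)$ be an integer solution of $\Sigma$ with $\eta_1=2c$.
Map $\Lambda$ by $\pi$, and map $g_i$ to $d(x_1^{\eta_i})$.
This map commutes with $t_j(a)$ for $j\geq2$, and
$$
	[d(x_1^{\eta_i}),\,t_1(a)^m]=t_2(a)^{\eta_im}\qquad\text{for all }m\in\Z .
$$
Thus $z_i$ maps to $t_2(a)^{\eta_i}$, and the relations (R1), (R2) and $z=t^c$ hold.

Since $\eta_i$ is even, we can apply \eqref{whitehead} with $f=x_1^{\eta_i/2}$.
Map $u_{i1}$, $v_{i1}$, $u_{i2}$, $v_{i2}$, $u_{i3}$ to the five factors on the right hand side.
Then (R3) holds. The relations (R4) follow from \eqref{conj}, because $t_2(a)=d(a)$ and $t_2(b)=d(b)$.
The image contains the infinite group $\pi(\Lambda)$. This proves (i).

For (ii), let $\rho:H_c\to\Bir(X)$ be non-trivial. We must show that $c\in S$.
If $\rho$ were trivial on $\Lambda$, then by (R4) the orders of all $\rho(u_{im})$ and $\rho(v_{im})$
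would divide both $a-1$ and $b-1$.
These elements would be trivial, and so would all $\rho(g_i)$ by (R3).
Hence $\rho$ is non-trivial on $\Lambda$.
By Proposition~\ref{rigid}, we may assume that $X=\PP^n$ and that $\rho$ is given on $\Lambda$ by $\pi$ or $\pi\theta$.

Write $\tau_j=\rho(\bt_j)$.
Then either $\tau_j=t_j(a)$ for all $j$, or $\tau_j=t_j(a\inv)$ for all $j$.
By (R1) and Proposition~\ref{central}(b), we have $\rho(z_i)\in T$.
So $\rho(g_i)$ conjugates every $\tau_j$ into $T$.
Proposition~\ref{central}(a) now shows that
$$
	\rho(z_i)=\rho(\bt_1^{m_1}\cdots\bt_n^{m_n})
$$
for certain integers $m_j$. This element commutes with $\rho(\be_j)$ for $j\neq2$.
Since $\rho$ and $\pi$ have the same kernel on $\Lambda$,
the map $\prod_l t_l(a)^{m_l}$ commutes with $e_j(1)$ for $j\neq2$.
Hence $m_j=0$ for $j\neq2$. Writing $\eta_i$ for $m_2$, we have found that
$$
	\rho(z_i)=\tau_2^{\eta_i}\qquad\text{and}\qquad\rho(g_i)\,\tau_1\,\rho(g_i)\inv=\tau_1\tau_2^{\eta_i}.
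$$
Moreover $\bw\bt_2\bw\inv=\bt_1$, so that
$$
	\rho\big([g_i,\bw z_j\bw\inv]\big)=[\rho(g_i),\tau_1^{\eta_j}]=\tau_2^{\eta_i\eta_j}.
$$
As $\tau_2$ has infinite order, (R2) says that $(\eta_i)$ is a solution of $\Sigma$.
The relation $z=t^c$ gives $\eta_1=2c$, and therefore $c\in S$.

For the last statement, note that a homomorphism $H_c\to\Cr_n(k)$ is defined over a finitely generated field,
which embeds in $\C$.
So a non-trivial one exists if and only if $c\in S$, and we can choose $S$ to be non-recursive.
\end{proof}

\begin{cor}
Let $n\geq2$. There is no computable function $B$ on finite presentations with the following property:
if the group presented by $P$ has a non-trivial homomorphism to $\Cr_n(\C)$,
then it has one which sends the generators to maps of degree at most $B(P)$.
\end{cor}

\begin{proof}
The inverse of a Cremona transformation of degree $\delta$ has degree at most $\delta^{n-1}$.
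For a given bound, the existence of such a homomorphism is therefore a first-order statement about the field $\C$,
and hence decidable. So a computable $B$ would contradict Main Theorem~\ref{main2}.
\end{proof}

\section{Elementary equivalence}\label{sec-elem}

Proposition~\ref{rigid} also lets us remove parameters from first-order formulas.

\begin{theorem}\label{elem}
Let $k$ and $k'$ be algebraically closed fields of characteristic zero, and let $n,n'\geq2$.
The groups $\Cr_n(k)$ and $\Cr_{n'}(k')$ are elementarily equivalent if and only if $n=n'$
and the transcendence degrees of $k$ and $k'$ over $\Q$ are equal or both infinite.
\end{theorem}

For instance, some first-order sentence distinguishes $\Cr_2(\bar\Q)$ from $\Cr_2(\C)$.
We keep the notation of Section~\ref{sec-pres},
and we identify a homomorphism from $\Lambda$ with the tuple of images of its generators.

\begin{lemma}\label{standard}
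The set of conjugates of $\pi:\Lambda\to\Cr_n(k)$ is defined by a formula without parameters,
which does not depend on the algebraically closed field $k$ of characteristic zero.
\end{lemma}

\begin{proof}
The non-trivial homomorphisms $\rho$ are defined by the relations of $\Lambda$ and one further quantifier-free condition.
By Proposition~\ref{rigid} and the remark after it, they are the conjugates of $\pi$ and $\pi\theta$.
We separate the two classes by the following condition:
\begin{quote}
if $g$ commutes with $\rho(\be_1),\dots,\rho(\be_n)$, then $[\rho(\bt_1),g]$ commutes with $\rho(\bt_2)$.
\end{quote}
For $\rho=\pi$, such a $g$ is a translation by Proposition~\ref{central}(c).
The commutator is then of the form $e_1(c)$, so the condition holds.

For $\rho=\pi\theta$ we use homogeneous coordinates.
Here $\rho(\be_j)$ is the map $x_0\mapsto x_0-x_j$, and $\rho(\bt_j)$ is the map $x_j\mapsto x_j/a$.
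The birational map $g:x_0\mapsto x_0+x_2^2/x_1$ commutes with all $\rho(\be_j)$.
Its commutator with $\rho(\bt_1)$ is $x_0\mapsto x_0+(a\inv-1)x_2^2/x_1$,
which does not commute with $\rho(\bt_2)$.
\end{proof}

\begin{lemma}\label{polyring}
The ring $k[x_1]$, with the element $x_1$ and the automorphism $x_1\mapsto x_1+1$,
is interpretable in $\Cr_n(k)$ with parameters from $\pi(\Lambda)$.
The formulas do not depend on the algebraically closed field $k$ of characteristic zero.
\end{lemma}

\begin{proof}
Let $E$ be the centralizer of the maps $t_j(a)$ for $j\geq2$ and $e_j(1)$ for $j\geq3$.
By Lemma~\ref{onevar}(a), a map which commutes with these $t_j(a)$ has the form
$(\varphi,f_2x_2,\dots,f_nx_n)$ with $\varphi,f_j\in k(x_1)$.
It commutes with $e_j(1)$ exactly when $f_j=1$.
So $E$ has the abelian normal subgroup $D=\{d(f)\mid f\in k(x_1)^*\}$, with quotient $\PGL_2(k)$.
This quotient is simple and non-abelian.
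Hence $D$ is definable: it consists of the elements of $E$ which commute with all their conjugates in $E$.

By \eqref{conj}, the group $U=\{u(f)\mid f\in k(x_1)\}$ consists of the identity and the conjugates of $e_2(1)=u(1)$ under $D$.
The group law of $U$ and the action of $D$ define the field structure of $k(x_1)$ on $U$.
The element $u(x_1)$ lies in $\pi(\Lambda)$.
The group $\{e_1(c)\mid c\in k\}$ is the centralizer of all $e_j(1)$ together with the $t_j(a)$ for $j\geq2$,
and it acts on $U$ by shifting $x_1$.

It remains to observe that $f\in k(x_1)$ is a polynomial if and only if,
for every $c\in k^*$, we have $f(x_1)=p(x_1+c)-p(x_1)$ for some $p\in k(x_1)$.
Polynomials have this property in characteristic zero.
If $f$ has a pole $\alpha\in k$, then $\alpha$ is its only pole in $\alpha+c\Z$ for all large integers $c$,
and Lemma~\ref{onevar}(c) shows that the property fails.
\end{proof}

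\begin{proof}[Proof of Theorem~\ref{elem}]
Assume that the groups are elementarily equivalent.
If $n'<n$, then $\Lambda$ has a non-trivial homomorphism to $\Cr_n(k)$ but not to $\Cr_{n'}(k')$,
by Proposition~\ref{rigid}. This is a first-order property, so $n=n'$ by symmetry.

By Lemmas~\ref{standard} and~\ref{polyring}, the rings $k[x]$ and $k'[x]$ with the shift are elementarily equivalent.
The next step is a known coding argument (compare \cite{bauval}).
The field $k$ consists of $0$ and the units.
An element $c\in k$ lies in $\N$ if and only if $xf(x+1)=(x+c)f(x)$ for some non-zero $f\in k[x]$.
Indeed, this equation forces $c=\deg f$, and $f=x(x+1)\cdots(x+c-1)$ is a solution.
Evaluation of polynomials is definable by divisibility,
and every finite sequence in $k$ has the form $(f(0),\dots,f(m))$.
So we can quantify over finite sequences.
This allows us to define the subring $\Z[c_1,\dots,c_s]$, by sequences of sums, differences and products,
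and then the set of elements which are algebraic over it, by Horner's rule.
Thus for every $s$ there is a sentence which says that the transcendence degree is at least $s$.

Conversely, if the transcendence degrees are equal, then $k\cong k'$.
If both are infinite, consider the isomorphisms $k_0\to k_0'$ between algebraically closed subfields
of finite transcendence degree.
They induce isomorphisms $\Cr_n(k_0)\to\Cr_n(k_0')$, and these form a back-and-forth system
between $\Cr_n(k)$ and $\Cr_n(k')$.
\end{proof}

\section{Examples}\label{sec-examples}

We finish with further groups for which HTP is undecidable.

\begin{example}
If $k$ has characteristic zero and $n\geq2$,
then HTP is undecidable for the group $\Aut(\mathbb{A}^n_k)$ of polynomial automorphisms,
and for its tame subgroup.
Both satisfy the conditions of Main Theorem~\ref{main1}.
\end{example}

The remaining examples rest on Malcev's method and on known results for function fields.

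\begin{prop}\label{ruled}
Let $X$ be a variety of positive dimension over a field $k$, and let $K=k(X)$.
Suppose that no algorithm decides the solvability in $K$ of finite systems of polynomial equations
with coefficients in a certain finitely generated subring $R_0\subseteq K$.
Then HTP for $\Bir(X\times\PP^1)$ is undecidable.
\end{prop}

\begin{proof}
Let $y$ be the coordinate on $\PP^1$.
For $f\in K$, define $u(f):y\mapsto y+f$ and, if $f\neq0$, $d(f):y\mapsto fy$.
Choose generators $f_1,\dots,f_s$ of $K$ over $k$ which are all transcendental over $k$, with $f_2=f_1+1$.
We claim that the centralizer of the $d(f_i)$ is $d(K^*)$.

Let $g$ be in this centralizer, and let $g^*$ be the corresponding automorphism of $K(y)$.
By Lemma~\ref{onevar}(a), the fixed field of $d(f_1)$ is $K$.
So $g^*$ restricts to an automorphism $\varphi$ of $K$.
The function $F=g^*y$ satisfies $F(f_iy)=\varphi(f_i)F(y)$.
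By the same lemma, $F=cy^m$ and $\varphi(f_i)=f_i^m$ for all $i$.
Since $K(F)=K(y)$, we have $m=\pm1$.
If $m=-1$, then $1/f_1+1=1/(f_1+1)$, which is impossible for a transcendental $f_1$.
Hence $m=1$, $\varphi$ is the identity and $g=d(c)$. This proves the claim.

Given a polynomial equation, write every unknown as a difference of two non-zero unknowns.
The equation becomes $\sum_\alpha n_\alpha M_\alpha=0$, where $n_\alpha\in\Z$
and each $M_\alpha$ is a monomial in the new unknowns and in fixed non-zero generators of $R_0$.
It is equivalent to
$$
	\prod_\alpha d(M_\alpha)\,u(1)^{n_\alpha}\,d(M_\alpha)\inv=1 .
$$
Since $d$ is multiplicative, this is a group equation in unknowns which range over $d(K^*)$,
with coefficients from a fixed finite set.
\end{proof}

\begin{example}\label{ex-charp}
If $k$ has positive characteristic and $n\geq2$, then HTP for $\Cr_n(k)$ is undecidable.
Together with Main Theorem~\ref{main1}, this covers every field.
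\end{example}

\begin{proof}
Fehm proved that the existential theory of $F(t)$, with a constant for $t$,
is undecidable for every field $F$ of positive characteristic (see \cite{fehm};
for finite $F$ this is due to Pheidas \cite{pheidas} and Videla \cite{videla}).
In a field, an existential sentence can be effectively rewritten as a system of polynomial equations.
Now apply Proposition~\ref{ruled} to $X=\PP^{n-1}$.
\end{proof}

\begin{example}
HTP for $\Bir(X\times\PP^1)$ is undecidable if $X$ is a complex variety of dimension at least $2$,
or a variety of positive dimension over $\C((T))$.
\end{example}

\begin{proof}
The hypothesis of Proposition~\ref{ruled} holds by \cite{kr,eisentraeger} in the first case,
and by \cite{demeyer} in the second.
\end{proof}

\begin{remark}
Not all complex ruled surfaces are covered.
If $X$ is a smooth projective complex curve without non-trivial automorphisms,
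then $\Bir(X\times\PP^1)=\PGL_2(\C(X))$.
HTP for this group is equivalent to HTP for the field $\C(X)$, which remains open.
We also do not prove Main Theorem~\ref{main2} in positive characteristic.
\end{remark}

\end{document}
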